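\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Sch}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Factorization method for perfect conductors]{The factorization method for perfect conductors and boundary layer operators}
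\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a factorization method for electromagnetic scattering by a perfect conductor. From far field data at one frequency we construct a positive operator whose spectral data decide, by a necessary and sufficient condition, whether a given point belongs to the conductor. The result holds for every Lipschitz conductor with connected exterior, at every frequency, and on an arbitrarily small aperture. A relative Fredholm determinant gives the corresponding test for open sets. For star-shaped conductors, away from interior eigenvalues, we also prove Kirsch's original $(F^*F)^{1/4}$ criterion. The proofs split the inverse of the electric field boundary operator into an electric and a magnetic part of opposite signs, and place the coupling between them in a Schatten class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
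\tableofcontents

\section{Introduction}

This paper concerns the recovery of a perfectly conducting body from the waves it scatters at one frequency $\lambda>0$. The body is a nonempty bounded open set $\Omega\subset\R^3$ with Lipschitz boundary. It may have several components and any topology, but its exterior $M=\R^3\setminus\overline\Omega$ is assumed to be connected. The fields solve the time-harmonic Maxwell system
\begin{equation}\label{maxwell}
 \curl E=\rmi\lambda H,\qquad \curl H=-\rmi\lambda E .
\end{equation}
A square integrable tangential field $g\in L^2_{\tan}(\sphere)$ determines the incident wave $u_g=(E_g,H_g)$, where
\[
 E_g(x)=\int_{\sphere}\ee^{\rmi\lambda\theta\cdot x}g(\theta)\,\der\theta,\qquad
 H_g(x)=\int_{\sphere}\ee^{\rmi\lambda\theta\cdot x}\,\theta\times g(\theta)\,\der\theta .
\]
The scattered wave is the outgoing solution $(E^s,H^s)$ of \eqref{maxwell} in $M$ with $\nu\times(E^s+E_g)=0$ on $\partial\Omega$. Here $\nu$ is the outward unit normal. The expansion
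\[
 E^s(r\theta)=\frac{\ee^{\rmi\lambda r}}{4\pi r}\left(E^\infty(\theta)+O(r^{-1})\right),\qquad r\to\infty,
\]
defines the far field $E^\infty$, and the \emph{far field operator} on $L^2_{\tan}(\sphere)$ is $Fg=E^\infty$. We write $\Pi(\theta)$ for the orthogonal projection of $\C^3$ onto $\theta^\perp$. The kernel of $F$ is a smooth $3\times3$ matrix $\mathsf F(\theta,\theta')=\Pi(\theta)\mathsf F(\theta,\theta')\Pi(\theta')$.

To explain the question we first recall the acoustic case. Kirsch \cite{K98} proved that, away from interior eigenvalues, a point $z$ lies in a sound-soft obstacle if and only if the far field of a point source at $z$ lies in the range of $(F^*F)^{1/4}$. This is the \emph{factorization method}. It gives the characteristic function of the obstacle in terms of the spectral data of $F$. Its proof writes $F=\Theta^*T\Theta$, where $\Theta$ restricts incident waves to the obstacle and $T$ is essentially the inverse of the single layer operator. The decisive fact is that $T$ is coercive up to a compact operator.

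For a perfect conductor $T$ is essentially the inverse of the electric field boundary operator $\calL_\lambda$. It measures electric energy \emph{minus} magnetic energy, and each of the two dominates on a subspace of infinite dimension. The known range identities therefore do not apply. The method has been established for penetrable electromagnetic media \cite{K04,KG} and for a conductive transmission condition \cite{KK}. The perfect conductor has remained an open problem; see the monographs \cite{KG,CCM}. The linear sampling method \cite{CCM} applies to it, but relies on approximate solutions of the far field equation and does not give such a range criterion. The monotonicity method of \cite{AG} treats penetrable media. To our knowledge no factorization method was available for perfect conductors, apart from the ball, where variables separate.

\subsection{Statement of main results}

Fix a nonempty open set $\Gamma\subset\sphere$, the aperture, and let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Let $F_e$ and $F_m$ be the operators on the space $L^2(\Gamma)$ of \emph{scalar} functions with kernels
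\[
 F_e(\theta,\theta')=\tr\mathsf F(\theta,\theta'),\qquad
 F_m(\theta,\theta')=\sum_{a=1}^3(\theta\times e_a)\cdot\mathsf F(\theta,\theta')(\theta'\times e_a).
\]
We call $F_e$ the \emph{polarisation trace} of $F$, and define
\begin{equation}\label{sharp}
 F_\sharp=|\Re F_e|+\Im F_e+\Im F_m .
\end{equation}
Here $\Re A=\frac12(A+A^*)$, $\Im A=\frac1{2\rmi}(A-A^*)$ and $|A|=(A^*A)^{1/2}$. Only the values of $\mathsf F$ on $\Gamma\times\Gamma$ enter \eqref{sharp}. For $z\in\R^3$ and $g\in L^2(\Gamma)$ put
\[
 \phi_z(\theta)=\ee^{-\rmi\lambda\theta\cdot z},\qquad
 v_g(x)=\int_\Gamma\ee^{\rmi\lambda\theta\cdot x}g(\theta)\,\der\theta=\langle g,\phi_x\rangle .
\]
The main result is the following.

\begin{theorem}\label{main1}
For every $\lambda>0$ and every aperture $\Gamma$, the operator $F_\sharp$ is compact, positive and injective. There is $C>0$ such that
\begin{equation}\label{twosided}
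 C^{-1}\|v_g\|^2_{H^2(\Omega)}\le\langle F_\sharp g,g\rangle\le C\|v_g\|^2_{H^2(\Omega)},\qquad g\in L^2(\Gamma).
\end{equation}
If $(\psi_j)$ is an orthonormal basis of eigenfunctions of $F_\sharp$, with eigenvalues $\mu_j$, then
\[
 z\in\overline\Omega\quad\Longleftrightarrow\quad\phi_z\in\rg F_\sharp^{1/2}
 \quad\Longleftrightarrow\quad\sum_j\frac{|\langle\phi_z,\psi_j\rangle|^2}{\mu_j}<\infty .
\]
\end{theorem}

Interior Maxwell eigenvalues need not be excluded. There is also a test for open sets which does not require the eigenfunctions. For a bounded open set $B\subset\R^3$ let $N_B$ be the operator on $L^2(\Gamma)$ with $\langle N_Bg,g\rangle=\|v_g\|^2_{L^2(B)}$. It is trace class, so for $\alpha>0$ we can form the relative determinant
\[
 \Xi_B(\alpha)=\log\det\left((F_\sharp+N_B+\alpha)(F_\sharp+\alpha)^{-1}\right).
\]

\begin{theorem}\label{main2}
If $B\subset\Omega$, then $0\le\Xi_B(\alpha)\le C\operatorname{Vol}(B)$ for all $\alpha>0$, with $C$ independent of $B$ and $\alpha$. If $B\not\subset\Omega$, then $\Xi_B(\alpha)\to\infty$ as $\alpha\downarrow0$.
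\end{theorem}

The last theorem concerns $F$ itself. We call $\lambda$ a \emph{Maxwell eigenvalue} if \eqref{maxwell} has a nonzero square integrable solution in $\Omega$ with $\nu\times E=0$ on $\partial\Omega$. The far field of an electric dipole at $z$ is a multiple of
\[
 \phi_{z,p}(\theta)=\ee^{-\rmi\lambda\theta\cdot z}\,\Pi(\theta)p,\qquad p\in\C^3\setminus\{0\}.
\]

\begin{theorem}\label{main3}
Suppose that $\Omega$ is star-shaped with respect to a ball and that $\lambda$ is not a Maxwell eigenvalue. There is $C>0$ such that
\begin{equation}\label{classical}
 C^{-1}\|E_g\|_{H(\curl,\Omega)}\le\|(F^*F)^{1/4}g\|\le C\|E_g\|_{H(\curl,\Omega)},\qquad g\in L^2_{\tan}(\sphere).
\end{equation}
For every $z\in\R^3$ and $p\ne0$ we have $z\in\Omega$ if and only if $\phi_{z,p}\in\rg(F^*F)^{1/4}$.
\end{theorem}

This covers all convex conductors, including polyhedra. We do not decide whether $(F^*F)^{1/4}$ itself works for conductors that are not star-shaped. For those, the factorization method we obtain is Theorem \ref{main1}, which uses the same data.

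\subsection{Discussion}

The following points distinguish the problem from the acoustic one.
\begin{itemize}
\item Invertibility of $T$ is not enough. If $\Theta=\operatorname{diag}(1,\epsilon)$ on $\C^2$ and $T$ exchanges the two coordinates, then $|\Theta^*T\Theta|=\epsilon$. This is not comparable to $\Theta^*\Theta$ uniformly in $\epsilon$. The same obstruction occurs in the theory of indefinite quadratic forms \cite{Cu,GKMV}.
\item The signs of $\calL_\lambda$ can be separated by a Hodge decomposition on $\partial\Omega$, as is done in boundary element analysis \cite{BH}. That decomposition depends on the unknown surface, so it cannot be applied to the data. The polarisation trace needs no such knowledge. It tests $F$ with incident waves whose electric field involves two derivatives of $v_g$ and whose magnetic field involves only one. The magnetic energy is then a compact perturbation, whatever the shape of $\Omega$.
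\item In Theorem \ref{main3} both signs are kept. We separate them by the decomposition into electric and magnetic multipoles, and show that it is bounded on a star-shaped body. The remaining coupling is removed by a triangular factorization in the manner of Gohberg and Krein \cite{GK}.
\end{itemize}
Operators of the form $|\Re F|+\Im F$, and the argument that extracts a range identity from them, go back to Kirsch and Grinberg \cite{KG}. The new ingredient in Theorem \ref{main1} is the choice of $F_e$ and $F_m$.

\subsection{Relation to the relative trace formula}

Our approach has a parallel in the work of Strohmaier and Waters \cite{SW} on the electromagnetic Casimir energy; see also \cite{HSW} for scalar fields. They express the difference between the scattering problem and the free problem through $\calL_\lambda^{-1}$, and compare $\calL_\lambda$ with its block diagonal part. The difference lies in a trace ideal. This lets them control functions such as the square root, and leads to a relative determinant. Their blocks are the connected components of the conductor. We make a similar comparison with the electric and the magnetic waves as blocks, in order to control the square root of $F^*F$. Their analysis also isolates the action of $\calL_\lambda^{-1}$ on gradients, and this is the part that the polarisation trace selects. Inverse problems are not considered in \cite{SW}.

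\subsection{Organisation of the paper}

Section \ref{spaces} lists the known results that we use. Section \ref{farfield} factorizes the far field operator, and Section \ref{estimates} proves the Schatten class estimates. Section \ref{poltrace} treats the polarisation trace, and Section \ref{multipoles} the multipole decomposition. The test functions are discussed in Section \ref{tests}. The three theorems are proved in Section \ref{proofs}. The appendix contains the abstract operator theory.

\section{Function spaces on Lipschitz domains}\label{spaces}

Inner products are linear in the first argument, and the dot product on $\C^3$ is bilinear. The Schatten classes are denoted by $\Sch_p$, with norms $\|\cdot\|_p$. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ with $C$ independent of the vector under consideration.

The tangential trace $\gamma_tE=\nu\times E|_{\partial\Omega}$ is continuous from $H(\curl,\Omega)$, and from $H(\curl,M)$, to $H^{-1/2}(\Div,\partial\Omega)$. In each case its kernel is the closure of the smooth compactly supported fields \cite[Chapter 5]{KH}. We also use the following facts.
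\begin{enumerate}
\item[(F1)] For every $A\in H^{-1/2}(\Div,\partial\Omega)$ there is a unique outgoing solution of \eqref{maxwell} in $M$ with $\gamma_tE=A$. Its $H(\curl)$ norm on bounded subsets of $M$ is bounded by a multiple of $\|A\|$ \cite[Theorem 5.64]{KH}.
\item[(F2)] Consider an outgoing solution of the Helmholtz equation or of \eqref{maxwell} on a connected open set containing the exterior of a ball. If its far field vanishes, then so does the solution. This is Rellich's lemma together with analyticity \cite{KH}.
\item[(F3)] Let $U\subset\R^3$ be bounded and Lipschitz, and suppose that $w$, $\curl w$, $\div w$ are in $L^2(U)$. If $\nu\cdot w$ or $\nu\times w$ is in $L^2(\partial U)$, then $w\in H^{1/2}(U)$, with the corresponding norm estimate \cite[Theorem 2]{Co}. This statement is local, so no assumption on the topology of $U$ is needed.
\item[(F4)] For such $U$ and $s>0$, the embedding $H^s(U)\to L^2(U)$ is in $\Sch_p$ for $p>3/s$. In particular it is in $\Sch_7$ when $s\ge\frac12$.
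\end{enumerate}
Let $G(x)=\ee^{\rmi\lambda|x|}/(4\pi|x|)$. For a compactly supported distribution $f$, the function $G*f$ is outgoing and has far field $\theta\mapsto f(\ee^{-\rmi\lambda\theta\cdot y})$. If $f$ is vector valued, we put
\[
 \mathcal Gf=(1+\lambda^{-2}\nabla\div)\,G*f .
\]
This is the unique outgoing solution of $(\curl\curl-\lambda^2)E=f$ in $\R^3$. Its far field is $\Pi(\theta)f(\ee^{-\rmi\lambda\theta\cdot y})$.

\section{The far field operator and boundary layer operators}\label{farfield}

Let $\calX\subset L^2(\Omega,\C^6)$ be the closed subspace of solutions $u=(E,H)$ of \eqref{maxwell} in $\Omega$. Its norm is equivalent to $\|E\|_{H(\curl,\Omega)}$. For $u\in\calX$ we define $\hat u=(\hat E,\hat H)$ on $\R^3$ as follows. In $\Omega$ we set $\hat u=-u$. In $M$ we let $\hat u$ be the outgoing solution with $\gamma_t\hat E=-\gamma_tE$. Its far field is denoted by $\hat E^\infty$.

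The tangential trace of $\hat E$ does not jump across $\partial\Omega$, so
\begin{equation}\label{global}
 \curl\hat E=\rmi\lambda\hat H,\qquad\div\hat H=0\qquad\text{on }\R^3 .
\end{equation}
The other Maxwell equation has a source, the surface current $J_u=\curl\hat H+\rmi\lambda\hat E$. The formula
\[
 J_u(w)=\int_{\R^3}\left(\hat H\cdot\curl w+\rmi\lambda\hat E\cdot w\right)\der x
\]
extends it to compactly supported $w\in H(\curl,\R^3)$. Since $J_u$ vanishes on test fields supported off $\partial\Omega$, the value $J_u(w)$ depends only on $\gamma_tw$. Moreover $(\curl\curl-\lambda^2)\hat E=\rmi\lambda J_u$, and hence
\begin{equation}\label{layer}
 \hat E=\rmi\lambda\,\mathcal GJ_u .
\end{equation}

Fix $\eta\in C_0^\infty(\R^3,[0,1])$ equal to one near $\overline\Omega$, and put $\chi=\eta^2$. For $u,u'\in\calX$ define
\[
 t(u,u')=-\rmi\lambda\,J_u\big(\chi\,\overline{\hat E'}\big).
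\]
By (F1) this is a bounded sesquilinear form. In the notation of \cite{SW}, the trace of \eqref{layer} says that the density $j$ of $J_u$ solves $\calL_\lambda j=\rmi\lambda\gamma_tE$. Thus $t$ is the form of $-\lambda^2\calL_\lambda^{-1}$ whenever this inverse exists. The definition given here is valid at all frequencies.

We introduce the bounded operators $\Phi_E,\Phi_H:\calX\to L^2(\R^3,\C^3)$ and the form $r$ by
\[
 \Phi_Eu=\eta\hat E,\qquad\Phi_Hu=\eta\hat H,\qquad
 r(u,u')=-\rmi\lambda\int_M\hat H\cdot\big(\nabla\chi\times\overline{\hat E'}\big)\,\der x .
\]

\begin{proposition}\label{energy}
For $g,h\in L^2_{\tan}(\sphere)$ and $u,u'\in\calX$ we have
\begin{align}
 \langle Fg,h\rangle&=t(u_g,u_h),\label{fact}\\
 t(u,u')&=\lambda^2\langle\Phi_Eu,\Phi_Eu'\rangle-\lambda^2\langle\Phi_Hu,\Phi_Hu'\rangle+r(u,u'),\label{split}\\
 \Im t(u,u)&=\frac{\lambda}{16\pi^2}\|\hat E^\infty\|^2_{L^2(\sphere)}.\label{flux}
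\end{align}
In particular, $\Im t(u,u)=0$ implies $\gamma_tE=0$.
\end{proposition}

\begin{proof}
In $M$ the field $\hat u_g$ is the scattered wave. So \eqref{layer} gives $Fg(\theta)=\rmi\lambda\Pi(\theta)J_{u_g}(\ee^{-\rmi\lambda\theta\cdot y})$, and therefore $\langle Fg,h\rangle=\rmi\lambda J_{u_g}(\chi\overline{E_h})$. Since $E_h$ and $-\hat E_h$ have the same tangential trace, this is \eqref{fact}.

By \eqref{global},
\[
 \curl\big(\chi\overline{\hat E'}\big)=-\rmi\lambda\chi\overline{\hat H'}+\nabla\chi\times\overline{\hat E'} .
\]
Inserting this into the definition of $t$ gives \eqref{split}.

It follows that $\Im t(u,u)=-\lambda\int\nabla\chi\cdot\Re(\overline{\hat E}\times\hat H)\,\der x$. The field $\Re(\overline{\hat E}\times\hat H)$ is divergence free in $M$. Hence $\Im t(u,u)$ is $\lambda$ times its outward flux through any large sphere. By the radiation condition this flux is $\|\hat E^\infty\|^2/(16\pi^2)$, which proves \eqref{flux}. If it vanishes, then $\hat E=0$ in $M$ by (F2), and so $\gamma_tE=0$.
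\end{proof}

\section{Estimates for the electric and magnetic parts}\label{estimates}

Scattering does not turn a regular magnetic field into a rough one, even if the accompanying electric field is only square integrable. The same holds with the two fields exchanged.

\begin{proposition}\label{schatten}
The operator on $\calX$ associated with $r$ is in $\Sch_7$. Let $\iota$ be a bounded operator from a Hilbert space to $\calX$.
\begin{enumerate}
\item If the magnetic component of $\iota$ is bounded into $H^{3/4}(\Omega)$, then $\Phi_H\iota\in\Sch_7$.
\item If the electric component of $\iota$ is bounded into $H^{3/4}(\Omega)$, then $\Phi_E\iota\in\Sch_7$.
\end{enumerate}
\end{proposition}

\begin{proof}
The support of $\nabla\chi$ is a compact subset of $M$. By interior regularity, $u\mapsto\hat H$ is bounded from $\calX$ into $H^1$ of a neighbourhood of this set. The first claim now follows from (F4).

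Let $U$ be the intersection of $M$ with a ball containing the support of $\eta$. The fields $\eta\hat E$ and $\eta\hat H$ vanish near the outer boundary of $U$. Their curls and divergences in $L^2(U)$ are bounded by a multiple of $\|u\|$.

Suppose that $H\in H^{3/4}(\Omega)$. Then $H|_{\partial\Omega}\in L^2(\partial\Omega)$. By \eqref{global} the normal trace of $\hat H$ does not jump, so its exterior value is $-\nu\cdot H\in L^2(\partial\Omega)$. Thus (F3) gives
\[
 \|\eta\hat H\|_{H^{1/2}(U)}\le C\left(\|u\|+\|H\|_{H^{3/4}(\Omega)}\right).
\]
On $\Omega$ we have $\eta\hat H=-H$. Applying (F4) on $U$ and on $\Omega$ proves (1).

If $E\in H^{3/4}(\Omega)$, then the exterior tangential trace of $\hat E$ is $-\nu\times E\in L^2(\partial\Omega)$. The same argument, with the other alternative in (F3), proves (2).
\end{proof}

\section{The polarisation trace}\label{poltrace}

Let $\calY$ be the closure of $\{v_g:g\in L^2(\Gamma)\}$ in $H^2(\Omega)$. Its elements solve $\Delta v=-\lambda^2v$. We give $\calY$ the norm
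\[
 \|v\|^2_{\calY}=\|v\|^2_{L^2(\Omega)}+\lambda^{-4}\sum_{a,b}\|\partial_a\partial_bv\|^2_{L^2(\Omega)},
\]
which is equivalent to the $H^2$ norm because $\Omega$ is bounded and Lipschitz. The operator $\Theta_0:L^2(\Gamma)\to\calY$, $\Theta_0g=v_g$, has dense range. It is compact, being bounded into $C^3(\overline\Omega)$. It is injective, because $v_g$ is analytic and is the Fourier transform of the measure $g\,\der\theta$.

For $v\in\calY$ and $a=1,2,3$ put
\[
 E^a=ve_a+\lambda^{-2}\nabla\partial_av,\qquad H^a=(\rmi\lambda)^{-1}\nabla v\times e_a .
\]
Both $\iota_av=(E^a,H^a)$ and $\iota'_av=(H^a,-E^a)$ solve \eqref{maxwell}. This defines bounded operators $\iota_a,\iota'_a:\calY\to\calX$. Expanding the square and using $\Delta v=-\lambda^2v$, we find
\begin{equation}\label{hessian}
 \sum_a\|E^a\|^2_{L^2(\Omega)}=3\|v\|^2-2\|v\|^2+\lambda^{-4}\sum_{a,b}\|\partial_a\partial_bv\|^2=\|v\|^2_{\calY}.
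\end{equation}
Define bounded operators $T_e,T_m$ on $\calY$ by
\[
 \langle T_ev,v'\rangle=\sum_at(\iota_av,\iota_av'),\qquad
 \langle T_mv,v'\rangle=\sum_at(\iota'_av,\iota'_av').
\]
The field $\iota_av_g$ is the incident wave with density $g(\theta)\Pi(\theta)e_a$, where $g$ is extended by zero to $\sphere$. Likewise $\iota'_av_g$ has density $g(\theta)\,\theta\times e_a$. So \eqref{fact} gives
\begin{equation}\label{scalarfact}
 F_e=\Theta_0^*T_e\Theta_0,\qquad F_m=\Theta_0^*T_m\Theta_0 .
\end{equation}

\begin{proposition}\label{coercive}
There is a compact self-adjoint operator $K$ on $\calY$ with $\Re T_e\ge\lambda^2+K$. The operator $\Im T_e+\Im T_m$ is nonnegative and injective.
\end{proposition}

\begin{proof}
The map $v\mapsto H^a$ is bounded from $\calY$ to $H^1(\Omega)$. By Proposition \ref{schatten}, $\Phi_H\iota_a$ is therefore compact. So \eqref{split} shows that
\[
 T_e-\lambda^2\sum_a(\Phi_E\iota_a)^*\Phi_E\iota_a
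\]
is compact. We have $\|\Phi_E\iota_av\|\ge\|E^a\|_{L^2(\Omega)}$, and the first claim follows from \eqref{hessian}.

Nonnegativity follows from \eqref{flux}. Suppose that $\langle(\Im T_e+\Im T_m)v,v\rangle=0$. Proposition \ref{energy}, applied to $\iota_av$ and to $\iota'_av$, gives $\gamma_tE^a=\gamma_tH^a=0$ for each $a$. The extension of $(E^a,H^a)$ by zero then solves \eqref{maxwell} in $\R^3$. It is analytic and has compact support, so it vanishes. By \eqref{hessian}, $v=0$.
\end{proof}

\section{Electric and magnetic multipoles}\label{multipoles}

In this section $\Omega$ is star-shaped with respect to the ball $\{|x|<r_0\}$. There is an orthogonal decomposition $L^2_{\tan}(\sphere)=\mathfrak h_e\oplus\mathfrak h_m$. Here $\mathfrak h_e$ is the closure of the surface gradients $\nabla_Sf$, and $\mathfrak h_m$ is the closure of the fields $\theta\times\nabla_Sf$. The latter have zero surface divergence. Since $\nabla_S\,\ee^{\rmi\lambda\theta\cdot x}=\rmi\lambda\ee^{\rmi\lambda\theta\cdot x}\Pi(\theta)x$, integration by parts on $\sphere$ gives
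\begin{equation}\label{transverse}
 x\cdot H_g=0\quad(g\in\mathfrak h_e),\qquad x\cdot E_g=0\quad(g\in\mathfrak h_m).
\end{equation}
To exploit this we use the Poincar\'e operator
\[
 Rb(x)=x\times\int_0^1s\,b(sx)\,\der s .
\]
For every smooth field $w$ it satisfies the homotopy formula
\[
 w(x)=\nabla\int_0^1x\cdot w(sx)\,\der s-R(\curl w)(x).
\]
Together with \eqref{maxwell} and \eqref{transverse} this gives
\begin{equation}\label{radial}
 H_g=\rmi\lambda RE_g\quad(g\in\mathfrak h_e),\qquad E_g=-\rmi\lambda RH_g\quad(g\in\mathfrak h_m).
\end{equation}

\begin{lemma}\label{volterra}
Let $\rho=\sup_\Omega|x|$. On $L^2(\Omega,\C^3)$ we have $\|R^n\|\le\rho^n/n!$ for all $n$. If $b\in L^2(\Omega,\C^3)$ solves $(\Delta+\lambda^2)b=0$, then $\|Rb\|_{H^{3/4}(\Omega)}\le C\|b\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
Along each ray from the origin,
\[
 \tau|Rb(\tau\theta)|\le\int_0^\tau s|b(s\theta)|\,\der s .
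\]
The $n$-th power of the integration operator on $L^2(0,\rho)$ has norm at most $\rho^n/n!$. The first claim follows in polar coordinates.

For $0<s<1$ the set $s\Omega$ has distance at least $(1-s)r_0$ from $\partial\Omega$. Caccioppoli's inequality gives $\|\nabla b\|_{L^2(s\Omega)}\le C(1-s)^{-1}\|b\|_{L^2(\Omega)}$. Hence
\[
 \|b(s\,\cdot)\|_{L^2(\Omega)}\le s^{-3/2}\|b\|_{L^2(\Omega)},\qquad
 \|b(s\,\cdot)\|_{H^1(\Omega)}\le Cs^{-3/2}(1-s)^{-1}\|b\|_{L^2(\Omega)}.
\]
By interpolation, $\|s\,b(s\,\cdot)\|_{H^{3/4}(\Omega)}\le Cs^{-1/2}(1-s)^{-3/4}\|b\|_{L^2(\Omega)}$. This bound is integrable in $s$.
\end{proof}

Let $X$, $X_e$, $X_m$ be the closures in $\calX$ of the waves $u_g$ with $g$ in $L^2_{\tan}(\sphere)$, $\mathfrak h_e$, $\mathfrak h_m$, respectively. The identities \eqref{radial} extend by continuity to $X_e$ and $X_m$.

\begin{lemma}\label{directsum}
The space $X$ is the topological direct sum of $X_e$ and $X_m$. The formula
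\begin{equation}\label{newproduct}
 \langle u_e+u_m,u'_e+u'_m\rangle_X=\lambda^2\langle\Phi_Eu_e,\Phi_Eu'_e\rangle+\lambda^2\langle\Phi_Hu_m,\Phi_Hu'_m\rangle
\end{equation}
defines an inner product on $X$ whose norm is equivalent to that of $\calX$.
\end{lemma}

\begin{proof}
Let $u_e=(E_e,H_e)\in X_e$ and $u_m=(E_m,H_m)\in X_m$, and write $u_e+u_m=(E,H)$. By \eqref{radial},
\[
 \begin{pmatrix}E\\H\end{pmatrix}
 =\left(1+\lambda\begin{pmatrix}0&-\rmi R\\\rmi R&0\end{pmatrix}\right)\begin{pmatrix}E_e\\H_m\end{pmatrix}.
\]
By Lemma \ref{volterra} the Neumann series for the inverse of this operator converges, whatever the size of $\lambda$. Using \eqref{radial} once more we obtain
\[
 \|u_e\|+\|u_m\|\asymp\|E_e\|_{L^2(\Omega)}+\|H_m\|_{L^2(\Omega)}\asymp\|u_e+u_m\| .
\]
So the sum is direct and closed. It is dense in $X$, and therefore equal to $X$. Finally $\|E_e\|_{L^2(\Omega)}\le\|\Phi_Eu_e\|\le C\|u_e\|$, and the same holds for $H_m$ and $\Phi_Hu_m$.
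\end{proof}

From now on $X$ carries the inner product \eqref{newproduct}. Let $\sigma$ be the self-adjoint involution equal to $1$ on $X_e$ and to $-1$ on $X_m$. Define $T$ on $X$ by $\langle Tu,u'\rangle_X=t(u,u')$.

\begin{proposition}\label{diagonal}
We have $T-\sigma\in\Sch_7$. If $\lambda$ is not a Maxwell eigenvalue, then $T$ is invertible.
\end{proposition}

\begin{proof}
By \eqref{radial} and Lemma \ref{volterra}, the magnetic component is bounded from $X_e$ to $H^{3/4}(\Omega)$. Likewise the electric component is bounded from $X_m$ to $H^{3/4}(\Omega)$. Proposition \ref{schatten} shows that $\Phi_H|_{X_e}$ and $\Phi_E|_{X_m}$ are in $\Sch_7$.

Insert $u=u_e+u_m$ and $u'=u'_e+u'_m$ into \eqref{split}. Two of the resulting terms are
\[
 \lambda^2\langle\Phi_Eu_e,\Phi_Eu'_e\rangle-\lambda^2\langle\Phi_Hu_m,\Phi_Hu'_m\rangle=\langle\sigma u,u'\rangle_X .
\]
Every other term is either $r$ or contains one of the two $\Sch_7$ operators above. This proves the first claim. In particular $T$ is Fredholm of index zero.

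If $Tu=0$, then $\Im t(u,u)=0$, so $\gamma_tE=0$ by Proposition \ref{energy}. Unless $\lambda$ is a Maxwell eigenvalue, this forces $u=0$.
\end{proof}

\section{The test functions}\label{tests}

The argument in this section is the usual one in the factorization method \cite{KG}. We give it because our spaces differ from the usual ones. In part (1) this affects the boundary points.

\begin{lemma}\label{points}
Let $z\in\R^3$ and $q\in\C^3\setminus\{0\}$.
\begin{enumerate}
\item An estimate $|v_g(z)|\le C\|v_g\|_{H^2(\Omega)}$ holds for all $g\in L^2(\Gamma)$ if and only if $z\in\overline\Omega$. The constant can be chosen uniformly for $z\in\overline\Omega$.
\item An estimate $|q\cdot E_g(z)|\le C\|E_g\|_{H(\curl,\Omega)}$ holds for all $g\in L^2_{\tan}(\sphere)$ if and only if $z\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z\in\overline\Omega$ the estimate is the Sobolev embedding $H^2(\Omega)\subset C(\overline\Omega)$. Suppose that it holds for some $z\in M$. By the Hahn--Banach theorem there is a distribution $f$ supported in $\overline\Omega$ with $f(v_g)=v_g(z)$ for all $g$. Then $(f-\delta_z)(\ee^{\rmi\lambda\theta\cdot y})=0$ for $\theta\in\Gamma$, and by analyticity for all $\theta\in\sphere$. By (F2), $G*f=G(\cdot-z)$ on the connected set $M\setminus\{z\}$. This is impossible, since $G*f$ is smooth near $z$.

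(2) For $z\in\Omega$ the estimate follows from interior regularity. Suppose that it holds for some $z\notin\Omega$. Then there are $a,b\in L^2(\Omega,\C^3)$ such that
\[
 q\cdot E_g(z)=\int_\Omega(a\cdot E_g+b\cdot\curl E_g)\,\der x\qquad\text{for all }g.
\]
Extend $a$ and $b$ by zero and put $f=a+\curl b$. The far field of $\mathcal G(f-q\delta_z)$ vanishes, so $\mathcal Gf=\mathcal G(q\delta_z)$ on $M\setminus\{z\}$ by (F2). The field $\mathcal Gf=\mathcal Ga+\curl G*b$ is in $L^2_{\mathrm{loc}}(\R^3)$. On the other hand, for $\omega\in\sphere$,
\[
 \mathcal G(q\delta_z)(z+s\omega)=\frac{3(q\cdot\omega)\omega-q}{4\pi\lambda^2s^3}+O(s^{-2}),\qquad s\downarrow0,
\]
and $|3(q\cdot\omega)\omega-q|\ge|q|$. Since the boundary is Lipschitz, $M$ contains a truncated open cone with vertex $z$. The dipole field is not square integrable on this cone, which is a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

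We use the following elementary fact. If $A\ge0$ is bounded, then
\begin{equation}\label{range}
 \phi\in\rg A^{1/2}\quad\Longleftrightarrow\quad|\langle g,\phi\rangle|^2\le C\langle Ag,g\rangle\ \text{ for some $C$ and all $g$}.
\end{equation}
It follows by applying the Riesz representation theorem to the functional $A^{1/2}g\mapsto\langle g,\phi\rangle$.

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{scalarfact},
\[
 F_\sharp=|\Theta_0^*(\Re T_e)\Theta_0|+\Theta_0^*(\Im T_e+\Im T_m)\Theta_0 .
\]
Proposition \ref{coercive} verifies the hypotheses of Lemma \ref{sharplemma}, which gives \eqref{twosided}. Since $\Theta_0$ is compact and injective, so is $F_\sharp$. We have $\langle g,\phi_z\rangle=v_g(z)$. Thus \eqref{twosided}, \eqref{range} and Lemma \ref{points}(1) show that $\phi_z\in\rg F_\sharp^{1/2}$ exactly when $z\in\overline\Omega$. The series criterion follows from the spectral theorem.
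\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $S_\alpha=(F_\sharp+\alpha)^{-1/2}N_B(F_\sharp+\alpha)^{-1/2}\ge0$. Then $\Xi_B(\alpha)=\log\det(1+S_\alpha)$, and so
\[
 \log(1+\|S_\alpha\|)\le\Xi_B(\alpha)\le\tr S_\alpha=\int_B\langle(F_\sharp+\alpha)^{-1}\phi_z,\phi_z\rangle\,\der z .
\]
The integrand equals $\sup_{g\ne0}|v_g(z)|^2/\langle(F_\sharp+\alpha)g,g\rangle$. By \eqref{twosided} and Lemma \ref{points}(1) it is bounded uniformly for $z\in\Omega$ and $\alpha>0$. This proves the first claim.

Suppose that $\Xi_B$ stays bounded along a sequence $\alpha_n\downarrow0$. Then $N_B\le C(F_\sharp+\alpha_n)$ with $C$ independent of $n$, and hence $N_B\le CF_\sharp$. By \eqref{twosided}, $\|v_g\|_{L^2(B)}\le C\|v_g\|_{H^2(\Omega)}$ for all $g$. For each $z\in B$, interior regularity bounds $|v_g(z)|$ by a multiple of $\|v_g\|_{L^2(B)}$. Lemma \ref{points}(1) now gives $B\subset\overline\Omega$. A Lipschitz open set is the interior of its closure, so $B\subset\Omega$.
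\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Translating $\Omega$ conjugates $F$ by a unitary multiplication operator, which also translates the incident waves and the test functions. We may therefore assume that the ball is centred at the origin.

Define $\Theta:L^2_{\tan}(\sphere)\to X$ by $\Theta g=u_g$. Like $\Theta_0$, this operator is compact and injective with dense range. So $\Theta=UA^{1/2}$, where $A=\Theta^*\Theta$ and $U$ is unitary. Let $\sigma_0$ be $1$ on $\mathfrak h_e$ and $-1$ on $\mathfrak h_m$. Then $\Theta\sigma_0=\sigma\Theta$, and both involutions are self-adjoint. Hence $\sigma_0$ commutes with $A$, and $U^*\sigma U=\sigma_0$. By \eqref{fact} and Proposition \ref{diagonal},
\[
 F=\Theta^*T\Theta=A^{1/2}(\sigma_0+K)A^{1/2},\qquad K=U^*(T-\sigma)U\in\Sch_7,
\]
and $\sigma_0+K$ is invertible. Proposition \ref{root} gives
\[
 \|(F^*F)^{1/4}g\|\asymp\|A^{1/2}g\|=\|u_g\|_X .
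\]
By Lemma \ref{directsum} this is \eqref{classical}. Finally $\langle g,\phi_{z,p}\rangle=\overline p\cdot E_g(z)$, so the range criterion follows from \eqref{range} and Lemma \ref{points}(2).
\end{proof}

\section{Appendix}

\subsection{A range identity}

The next lemma is a version of the $F_\sharp$ argument of \cite{KG}.

\begin{lemma}\label{sharplemma}
Let $\Theta:\mathfrak h\to\calY$ be a compact operator between Hilbert spaces, with dense range. Let $S$ and $P$ be bounded self-adjoint operators on $\calY$. Assume that $S\ge c+K$ with $c>0$ and $K$ compact and self-adjoint, and that $P$ is nonnegative and injective. Then
\[
 \big\langle(|\Theta^*S\Theta|+\Theta^*P\Theta)g,g\big\rangle\asymp\|\Theta g\|^2 .
\]
\end{lemma}

\begin{proof}
The form of $S$ is nonnegative on a subspace of finite codimension. The same is then true of $\Theta^*S\Theta$. This operator therefore has finitely many negative eigenvalues $-\kappa_1,\dots,-\kappa_n$, with orthonormal eigenvectors $f_j$. We have $f_j=\Theta^*w_j$, where $w_j=-\kappa_j^{-1}S\Theta f_j$. Consequently
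\[
 |\Theta^*S\Theta|=\Theta^*S_1\Theta,\qquad S_1=S+2\sum_{j=1}^n\kappa_j\langle\cdot,w_j\rangle w_j .
\]
Since $\Theta$ has dense range, $S_1\ge0$. Thus $S_2=S_1+P$ is bounded, nonnegative and injective, and $S_2\ge c+K$.

It remains to show that $S_2$ is bounded below by a positive constant. Otherwise there are unit vectors $v_k$ with $\langle S_2v_k,v_k\rangle\to0$, and we may assume that they converge weakly. Then $S_2v_k\to0$, so the weak limit is zero by injectivity. Hence $\langle Kv_k,v_k\rangle\to0$, which contradicts $S_2\ge c+K$.
\end{proof}

\subsection{Square roots and triangular factorization}

We need two classical results. The first is Matsaev's theorem on triangular truncation \cite[Chapter III]{GK}. For $1<p<\infty$ there is $C_p$ with the following property. For every sequence $(P_n)_{n\ge0}$ of mutually orthogonal projections, the map
\[
 \Pi_+Z=\sum_{m<n}P_mZP_n
\]
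has norm at most $C_p$ on $\Sch_p$.

The second is the Heinz--Kato inequality \cite{Ka}. If $A_1,A_2\ge0$ and $V$ are bounded, and $\|A_2Vg\|\le C\|A_1g\|$ for all $g$, then
\[
 \|A_2^{1/2}Vg\|\le(C\|V\|)^{1/2}\|A_1^{1/2}g\| .
\]

\begin{proposition}\label{root}
Let $A\ge0$ be compact and injective, and let $\sigma$ be a self-adjoint involution commuting with $A$. Let $K\in\Sch_p$ for some $1<p<\infty$, and suppose that $T=\sigma+K$ is invertible. Then $F=A^{1/2}TA^{1/2}$ satisfies
\[
 \|(F^*F)^{1/4}g\|\asymp\|A^{1/2}g\| .
\]
\end{proposition}

\begin{proof}
For $a>0$ let $P_0$ be the spectral projection of $A$ for $[a,\infty)$. For $n\ge1$ let $P_n$ be the one for $[4^{-n}a,4^{1-n}a)$. These projections commute with $\sigma$ and sum to the identity. Put $\hat A=\sum_n4^{-n}aP_n$. Then
\[
 A^{1/2}=Q\hat A^{1/2}=\hat A^{1/2}Q,
\]
where $Q$ is a bounded invertible function of $A$.

We first factorize $T$. Write $T=T_D+K'$, where $T_D=\sigma+P_0KP_0$. The operator $T_D$ commutes with every $P_n$. As $a\downarrow0$ we have $P_0\to1$ strongly, so $\epsilon=\|K'\|_p\to0$. For small $a$ the operator $T_D$ is therefore invertible, with $\|T_D^{-1}\|\le2\|T^{-1}\|$. The map
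\[
 Z\mapsto-T_D^{-1}\Pi_+(K'+K'Z)
\]
preserves the closed subspace $\Pi_+\Sch_p$, and is a contraction there when $\epsilon$ is small. Its fixed point $Z$ satisfies
\[
 T(1+Z)=T_D+W,\qquad W=(1-\Pi_+)(K'+K'Z),
\]
and $\|Z\|+\|W\|\le C\epsilon$ with $C$ independent of $a$. By construction, $P_mZP_n=0$ for $m\ge n$ and $P_mWP_n=0$ for $m<n$.

Next we move $\hat A^{1/2}$ past the triangular factors. For a bounded operator $Y$ and $j\in\mathbb Z$ put $Y_j=\sum_nP_{n+j}YP_n$, where $P_n=0$ for $n<0$. By orthogonality, $\|Y_j\|\le\|Y\|$. Set
\[
 \widetilde W=\sum_{j\ge0}2^{-j}W_j,\qquad\widetilde Z=\sum_{j\ge1}2^{-j}Z_{-j}.
\]
Then $\|\widetilde W\|\le2\|W\|$ and $\|\widetilde Z\|\le\|Z\|$. Comparing matrix blocks gives
\[
 \hat A^{1/2}W=\widetilde W\hat A^{1/2},\qquad Z\hat A^{1/2}=\hat A^{1/2}\widetilde Z .
\]
Fix $a$ so small that $T_D+\widetilde W$, $1+Z$ and $1+\widetilde Z$ are invertible. Then
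\[
 \hat A^{1/2}T\hat A^{1/2}(1+\widetilde Z)=\hat A^{1/2}(T_D+W)\hat A^{1/2}=(T_D+\widetilde W)\hat A .
\]
With the invertible operator $V=(1+\widetilde Z)^{-1}Q$, this reads
\[
 F=Q(T_D+\widetilde W)\hat AV .
\]

It follows that $\||F|g\|=\|Fg\|\asymp\|\hat AVg\|$. The Heinz--Kato inequality, applied to $V$ and to $V^{-1}$, gives $\||F|^{1/2}g\|\asymp\|\hat A^{1/2}Vg\|$. Finally
\[
 \hat A^{1/2}V=(1+Z)^{-1}\hat A^{1/2}Q=(1+Z)^{-1}A^{1/2},
\]
and the claim follows.
\end{proof}

\end{document}
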